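\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\title[Discrete Schr\"odinger equations and a factorial weight]{\textbf{Uniqueness for discrete Schr\"odinger equations and a factorial Carleman weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound and the two-time uniqueness theorem of Fern\'andez-Bertolin and Vega for discrete Schr\"odinger equations with bounded potentials. Both follow from one Carleman inequality, whose weight makes the spatial commutator a constant. The proof gives the optimal exponent in every dimension.
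\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main results of Fern\'andez-Bertolin and Vega \cite{fv}. They concern functions $u\in C^1([0,1],\ell^2(\Z^d))$ with
\begin{equation}\label{schr}
|i\partial_tu_j+\Delta_du_j|\le |V_ju_j|,\qquad t\in[0,1],\ j\in\Z^d,
\end{equation}
where $\Delta_du_j=\sum_{k\sim j}(u_k-u_j)$ and the sum runs over the $2d$ neighbors $j\pm e_1,\dots,j\pm e_d$ of $j$. The potential may be complex and time-dependent; we only assume that $|V_j(t)|\le L$.

In $\mathbb{R}^d$, Hardy's uncertainty principle limits the Gaussian decay that a free Schr\"odinger wave can have at two times. Escauriaza, Kenig, Ponce and Vega extended this to equations with potentials by means of Carleman estimates and logarithmic convexity; see \cite{ekpv1} and the surveys \cite{ekpv2,fm}. On the lattice the critical decay is that of Bessel functions, roughly $e^{-|j|\log|j|}$. Complex analysis gives sharp results for the free equation \cite{fb1,jlmp} and for time-independent potentials (see \cite{lm}, where further hypotheses are needed if $d>1$).

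For time-dependent potentials, uniqueness was proved in \cite{fb2} under Gaussian decay, and in \cite{jlmp}, for $d=1$, under the decay $e^{-\mu|j|\log|j|}$ with $\mu>(3+\sqrt3)/2$. In \cite{fv} the condition is $\mu>\mu_0(d)$ in any dimension, with $\mu_0(1)=1$, and it is deduced from a lower bound on rings. The methods of \cite{fv,jlmp} were later combined to treat homogeneous trees \cite{fj}. We prove the two theorems of \cite{fv} in the following form.

\begin{theorem}[Lower bound]\label{thm11}
Suppose that $u\in C^1([0,1],\ell^2(\Z^d))$ satisfies \eqref{schr} with $|V|\le L$, and that
\[
\int_0^1\sum_{j\in\Z^d}|u_j(t)|^2\,dt\le A^2,\qquad \int_{3/8}^{5/8}|u_0(t)|^2\,dt\ge1 .
\]
For every $\epsilon>0$ there is $R_0=R_0(d,A,L,\epsilon)$ such that
\[
\lambda(R):=\Big(\int_0^1\sum_{R-2\le|j|\le R+1}|u_j(t)|^2\,dt\Big)^{1/2}\ge e^{-(1+\epsilon)R\log R},\qquad R\ge R_0 .
\]
\end{theorem}

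Taking $\epsilon=1/2$ gives the bound $\lambda(R)\ge ce^{-cR\log R}$ of \cite[Theorem 1.1]{fv}, with $c=2$.

\begin{theorem}[Uniqueness]\label{thm12}
Suppose that $u\in C^1([0,1],\ell^2(\Z^d))$ satisfies \eqref{schr} with $V$ bounded, and that for some $\mu>1$
\begin{equation}\label{decay}
\sum_{j\in\Z^d,\ j_1\ge0}e^{2\mu j_1\log(j_1+1)}\big(|u_j(0)|^2+|u_j(1)|^2\big)<\infty .
\end{equation}
Then $u\equiv0$.
\end{theorem}

The hypothesis of \cite[Theorem 1.2]{fv} has the larger weight $e^{2\mu|j|\log(|j|+1)}$ and a sum over all of $\Z^d$. That theorem therefore follows, with $\mu_0=1$ for every $d$. This value is optimal (Remark \ref{sharp}). Its determination for $d>1$ is listed as open in \cite{fj}, and the sufficiency of one-sided decay was conjectured, for $d=1$, at the end of the arXiv version of \cite{jlmp}.

The proof in \cite{fv} uses a Gaussian weight with a moving center. The resulting commutator has hyperbolic coefficients and two terms without a sign, which are absorbed by a case analysis. Uniqueness then requires a log-convexity theorem from \cite{fb2}, and a superposition of linear weights estimated through Bessel asymptotics.

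Two observations remove all these steps. First, if a weight depends only on $j_1$ and is nondecreasing, then every term of $\Delta_du_j$ except $u_{j-e_1}$ is bounded in the weighted norm, and can be treated like the potential. Second, conjugation by $(M^{j_1}j_1!)^{1/2}$ turns the remaining shift into an operator $W$ with
\[
W^*W-WW^*=M .
\]
The Carleman inequality then comes from an exact identity. We keep its boundary terms at $t=0,1$, so the decay hypothesis enters directly and no convexity theorem is needed. The only cut-off is a characteristic function independent of time.

Several ingredients are borrowed. The operator $W$ is the creation operator of the Bargmann--Fock space \cite{b}, and comparing $\|Pf\|$ with $\|P^*f\|$ is the classical way to prove a Carleman estimate \cite[Chapter VIII]{h}. The passage from such an estimate to a lower bound follows \cite{ekpv1,fv}. Weights of factorial size, shifted in time, appear in \cite{jlmp}, and the reduction to one distinguished coordinate appears in \cite{lm}. Lemma \ref{lem22} is a variant of the forward energy estimates in those two papers. No result from these works is used in the proofs.

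Section 2 contains the Carleman inequality and the proofs of both theorems. Section 3 records the stationary case.

\section{Uniqueness for discrete Schr\"odinger evolutions}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\ell^2$, and $\|\cdot\|_2$ for the norm of $L^2([0,1],\ell^2)$. Put $K=4d+L$. By \eqref{schr} we have $\|\partial_tu\|\le K\|u\|$, so Gronwall's inequality gives
\begin{equation}\label{gron}
\|u(t)\|\le e^{K}\|u(s)\|,\qquad s,t\in[0,1].
\end{equation}

Let $\varphi(t)=\frac19\big(|t-\frac12|-\frac18\big)_+^3$. This nonnegative $C^2$ function on $[0,1]$ satisfies
\[
\varphi=0\ \text{ on }[\tfrac38,\tfrac58],\qquad |\varphi'|\le\tfrac12,\qquad \varphi''\le\tfrac14,\qquad 2\varphi(0)=2\varphi(1)=\delta:=\tfrac3{256}.
\]
For $M\ge1$ let $\rho_n=M^nn!$ if $n\ge0$, and $\rho_n=1$ if $n<0$. This sequence is nondecreasing. Our weight and the corresponding boundary term are
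\[
w_j(t)=e^{-M\varphi(t)}\sqrt{\rho_{j_1}},\qquad
E(g)=e^{-\delta M}\sum_{j\in\Z^d}\rho_{j_1+1}\big(|g_j(0)|^2+|g_j(1)|^2\big).
\]

\begin{lemma}[Carleman inequality]\label{lem21}
If $g\in C^1([0,1],\ell^2(\Z^d))$ is supported in a slab $\{0\le j_1\le N\}$, then
\[
\big(\sqrt{M/2}-4d\big)\|wg\|_2\le\|w(i\partial_t+\Delta_d)g\|_2+\sqrt{3E(g)} .
\]
\end{lemma}

\begin{proof}
For square-summable sequences on the half-space $\{j_1\ge0\}$ that vanish for large $j_1$, define
\[
(Wf)_j=\sqrt{Mj_1}\,f_{j-e_1},\qquad (W^*f)_j=\sqrt{M(j_1+1)}\,f_{j+e_1},
\]
with $(Wf)_j=0$ when $j_1=0$. These operators are adjoint to each other and bounded on each slab, and
\begin{equation}\label{ccr}
\|Wf\|^2=M\sum_j(j_1+1)|f_j|^2=\|W^*f\|^2+M\|f\|^2 .
\end{equation}
Let $f=wg$. Then $w_j(i\partial_tg_j+g_{j-e_1})=(Pf)_j$, where $P$ and its formal adjoint are
\[
Pf=i(f'+M\varphi'f)+Wf,\qquad P^*f=i(f'-M\varphi'f)+W^*f .
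\]
Expanding the squares at a fixed time and using \eqref{ccr}, we get
\begin{align*}
\|Pf\|^2-\|P^*f\|^2={}&M\|f\|^2+4M\varphi'\re\langle f',f\rangle\\
&+2\re\langle if',(W-W^*)f\rangle+2M\varphi'\re\langle if,(W+W^*)f\rangle .
\end{align*}
The second term on the right is $2M\varphi'\frac{d}{dt}\|f\|^2$, and the third is $2\frac d{dt}\re\langle if,Wf\rangle$. The fourth vanishes because $W+W^*$ is symmetric. Hence
\begin{equation}\label{identity}
\|Pf\|^2-\|P^*f\|^2=M(1-2\varphi'')\|f\|^2+b',\qquad b=2M\varphi'\|f\|^2+2\re\langle if,Wf\rangle .
\end{equation}
By \eqref{ccr}, $\|f\|^2\le M\|f\|^2\le\|Wf\|^2$, so $|b|\le3\|Wf\|^2$. Also by \eqref{ccr}, $\|Wf(0)\|^2+\|Wf(1)\|^2=E(g)$. Integrating \eqref{identity} over $[0,1]$ therefore gives
\[
\frac M2\|f\|_2^2\le\|Pf\|_2^2+3E(g).
\]
Finally, $\Delta_dg_j-g_{j-e_1}$ consists of $-2dg_j$ and $2d-1$ translates $g_{j+e}$, each with $w_j\le w_{j+e}$. Thus $\|Pf\|_2\le\|w(i\partial_t+\Delta_d)g\|_2+4d\|f\|_2$, and the lemma follows.
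\end{proof}

We apply the lemma to the restriction of $u$ to a half-ball for Theorem \ref{thm11}, and to a slab for Theorem \ref{thm12}. To cover both cases, let $r(j)$ denote either $|j|$ or $j_1$. For $R\ge2$, let $\chi$ be the characteristic function of $\{j:\ j_1\ge0,\ r(j)\le R\}$, and set
\[
N=\lfloor R\rfloor+1,\qquad \lambda_r(R)^2=\int_0^1\sum_{R-2\le r(j)\le R+1}|u_j(t)|^2\,dt .
\]

\begin{corollary}\label{cor21}
If $u$ satisfies \eqref{schr}, $R\ge2$ and $M\ge25K^2$, then
\begin{equation}\label{key}
\frac{M}{48d^2}\int_{3/8}^{5/8}|u_0(t)|^2\,dt\le\|u\|_2^2+\rho_N\lambda_r(R)^2+E(\chi u).
\end{equation}
\end{corollary}

\begin{proof}
The function $g=\chi u$ satisfies
\[
(i\partial_t+\Delta_d)g_j=\chi_j(i\partial_t+\Delta_d)u_j+\sum_{k\sim j}(\chi_k-\chi_j)u_k .
\]
Suppose that $k\sim j$ and $\chi_k\ne\chi_j$. Either $\{j_1,k_1\}=\{-1,0\}$, and then $w_j\le1$; or both $r(j)$ and $r(k)$ lie in $[R-1,R+1]$, and then $j_1\le N$ and $w_j\le\sqrt{\rho_N}$. It follows that
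\[
\|w(i\partial_t+\Delta_d)g\|_2\le L\|wg\|_2+2d\|u\|_2+2d\sqrt{\rho_N}\,\lambda_r(R).
\]
Since $\sqrt{M/2}-K\ge\sqrt M/2$, Lemma \ref{lem21} yields
\[
\sqrt M\,\|wg\|_2\le4d\Big(\|u\|_2+\sqrt{\rho_N}\,\lambda_r(R)+\sqrt{E(g)}\Big).
\]
Now square, and use that $w_0g_0=u_0$ on $[\frac38,\frac58]$.
\end{proof}

The two theorems correspond to two ways of sending $M$ and $R$ to infinity in \eqref{key}.

\begin{proof}[Proof of Theorem \ref{thm11}]
Take $r(j)=|j|$ and $M=N^{1+\epsilon}$, so that $\rho_N\le N^{(2+\epsilon)N}$. By \eqref{gron}, both $\|u(0)\|$ and $\|u(1)\|$ are at most $e^KA$. Since $j_1+1\le N$ on the support of $\chi$,
\[
E(\chi u)\le2e^{2K}A^2N^{(2+\epsilon)N}e^{-\delta N^{1+\epsilon}}\longrightarrow0\qquad\text{as }R\to\infty .
\]
So for $R$ large, depending only on $d,A,L,\epsilon$, we have $E(\chi u)\le1$, $M\ge25K^2$ and $M\ge48d^2(A^2+2)$. Then \eqref{key} gives $\rho_N\lambda(R)^2\ge1$. Hence $\lambda(R)\ge N^{-(1+\epsilon/2)N}$, which exceeds $e^{-(1+\epsilon)R\log R}$ for large $R$.
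\end{proof}

For uniqueness we let $R\to\infty$ with $M$ fixed. This needs only a rough bound, at intermediate times, for the tails
\[
T_n(t)=\Big(\sum_{j_1\ge n}|u_j(t)|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem22}
Let $u$ satisfy \eqref{schr}. If $\sup_t\|u(t)\|\le B$ and $T_n(0)\le B/n!$ for all $n\ge0$, then
\[
T_n(t)\le B\,\frac{(1+Kt)^n}{n!},\qquad n\ge0,\ t\in[0,1].
\]
\end{lemma}

\begin{proof}
The case $n=0$ holds by hypothesis. By \eqref{schr}, the $\ell^2$ norm of $\partial_tu$ on $\{j_1\ge n\}$ is at most $KT_{n-1}$. So, by induction,
\[
T_n(t)\le T_n(0)+K\int_0^tT_{n-1}(s)\,ds\le\frac B{n!}+B\,\frac{(1+Kt)^n-1}{n!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm12}]
By \eqref{decay}, $T_n(0)+T_n(1)\le C(n+1)^{-\mu n}\le C(n!)^{-\mu}$ for $n\ge0$. Since $\mu>1$, for every $\tau>0$ there is $B$ such that
\begin{equation}\label{tails}
T_n(0)+T_n(1)\le B\,\frac{\tau^n}{n!},\qquad n\ge0 .
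\end{equation}
We use only this consequence of \eqref{decay}. Fix $\tau=1/16$, and enlarge $B$ so that $\sup_t\|u(t)\|\le B$. Take $r(j)=j_1$, an integer $R\ge2$, and $M\ge25K^2$. Using \eqref{tails} and $n+1\le2^n$, we find
\[
E(\chi u)\le B^2e^{-\delta M}\sum_{n\ge0}M^{n+1}(n+1)!\,\frac{\tau^{2n}}{(n!)^2}\le B^2Me^{(2\tau^2-\delta)M}=B^2Me^{-M/256}.
\]
For fixed $M$, Lemma \ref{lem22} gives
\[
\rho_N\lambda_r(R)^2\le M^{R+1}(R+1)!\,\frac{B^2(1+K)^{2R}}{((R-2)!)^2}\longrightarrow0\qquad\text{as }R\to\infty .
\]
Letting $R\to\infty$ in \eqref{key}, we obtain
\[
\frac1{48d^2}\int_{3/8}^{5/8}|u_0(t)|^2\,dt\le\frac{\|u\|_2^2}{M}+B^2e^{-M/256}.
\]
Letting $M\to\infty$ now shows that $u_0(1/2)=0$.

For $k\in\Z^d$, the translate $(u_{j+k})_j$ satisfies \eqref{schr} with the same $L$, and its tails are $T_{n+k_1}$. As $n!/(n+k_1)!$ grows at most polynomially, the translate also satisfies \eqref{tails} for every $\tau>0$, with a different $B$. Hence $u_k(1/2)=0$ for all $k$, and $u\equiv0$ by \eqref{gron}.
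\end{proof}

\begin{remark}\label{sharp}
Neither theorem holds with $1+\epsilon$ or $\mu$ replaced by a number smaller than $1$. Let $v$ be the characteristic function of the origin, and consider the free solution $u(t)=e^{i(t-1/2)\Delta_d}v$. This is the usual Bessel example \cite{jlmp,lm}. If $n=|j_1|+\dots+|j_d|$, then $n\ge|j|$ and $(\Delta_d^mv)_j=0$ for $m<n$. Since $\|\Delta_d\|\le4d$,
\[
\sup_{t\in[0,1]}|u_j(t)|\le\sum_{m\ge n}\frac{(2d)^m}{m!}\le e^{2d}\frac{(2d)^n}{n!}\le e^{-(1-o(1))|j|\log|j|}\qquad\text{as }|j|\to\infty .
\]
A suitable multiple of $u$ is thus a counterexample in both cases. We make no claim about $\mu=1$.
\end{remark}

\section{Uniqueness for stationary solutions}

As in \cite{fv}, the stationary results are a special case.

\begin{corollary}\label{cor31}
Let $u\in\ell^2(\Z^d)$ satisfy $|\Delta_du_j|\le L|u_j|$ for all $j$. If $\|u\|\le A$, $|u_0|\ge1$ and $\epsilon>0$, then
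\[
\Big(\sum_{R-2\le|j|\le R+1}|u_j|^2\Big)^{1/2}\ge e^{-(1+\epsilon)R\log R},\qquad R\ge R_0(d,A,L,\epsilon).
\]
If instead $\sum_{j_1\ge0}e^{2\mu j_1\log(j_1+1)}|u_j|^2<\infty$ for some $\mu>1$, then $u\equiv0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm11}, with $\epsilon/2$ in place of $\epsilon$, and Theorem \ref{thm12} to the time-independent function $2u$.
\end{proof}

Here the rate is not optimal. By solving the equation for one neighbor, Lyubarskii and Malinnikova \cite{lm} showed that a nonzero stationary solution cannot decay faster than exponentially.

\end{document}
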